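\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\reg{\operatorname{reg}}
\def\height{\operatorname{ht}}

\begin{document}
\title{A Finite Basis Theorem for Unmixed and Cohen-Macaulay Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The edge ideal of an unmixed graph on $n$ vertices, none of them isolated, has height $(n+k)/2$ for some $k\ge 0$, called the defect. The classical descriptions of the Cohen-Macaulay property and of the regularity for $k=0$ rest on a perfect matching of right edges. We prove that, for every $k$, there is a matching of right edges which misses at most $21k^2$ vertices. The quadratic order is attained by Cohen-Macaulay graphs. We deduce a characterization of the Cohen-Macaulay graphs of each defect in terms of finitely many graphs, a recognition algorithm that is polynomial for fixed $k$, and a formula for the regularity. For Gorenstein graphs we obtain the sharp bound $5k$.
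\end{abstract}

\section*{Introduction}

Let $G$ be a graph on $n$ vertices, none of them isolated, and let $I(G)\subseteq S=K[x_1,\ldots,x_n]$ be its edge ideal. A basic problem, going back to Villarreal \cite{Vi}, is to say in combinatorial terms when $S/I(G)$ is Cohen-Macaulay. The answer depends on the field, and already the recognition of unmixed graphs is coNP-complete \cite{CS,SS}. So it is natural to approach the problem one level at a time. If $G$ is unmixed, then its \emph{defect}
\[ k=2\height I(G)-n \]
is nonnegative \cite{Be,GV}, and this number provides the levels.

The level $k=0$, which contains all unmixed bipartite graphs, is well understood. An edge is \emph{right} if every minimal vertex cover contains exactly one of its ends. Favaron \cite{Fa} showed that an unmixed graph of defect $0$ has a perfect matching of right edges. Herzog and Hibi \cite{HH} classified the Cohen-Macaulay bipartite graphs. Their theorem was extended to defect $0$ by Crupi, Rinaldo and Terai \cite{CRT}, and to all graphs in which every vertex lies on a right edge by Constantinescu and Varbaro \cite{CV}. The regularity was computed in \cite{Ku,CV,MM}. Unmixed graphs of defect $1$ were described by Randerath and Vestergaard \cite{RV}. To our knowledge no structure theorem was available for arbitrary defect. In this paper we give one.\\

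The first section fixes the notation. In Section 2 we prove the main result, Theorem \ref{main}: \emph{an unmixed graph of defect $k$ has a matching of right edges covering all but at most $21k^2$ vertices}. We call the uncovered part a \emph{core}. Thus there are only finitely many cores of each defect, however large $n$ is. The statement is in the spirit of the finite basis theorem of Lov\'asz for $\alpha$-critical graphs \cite{Lo}, and of the finiteness theorem of Labb\'e and Nevo for flag homology spheres \cite{LN}. Neither result is used in the proof.\\

In Section 3 we treat the two problems discussed in the last section of \cite{CV}. We show that the Cohen-Macaulay property of $G$ is decided by the induced subgraphs of the core that remain after deleting the neighbors of at most $k+2$ matched vertices. We also express the regularity through induced matchings and subgraphs of the core. It follows that the Cohen-Macaulay graphs of defect $k$ can be recognized in $O(n^{k+4})$ steps, and that only finitely many characteristics are exceptional in each defect. Examples show that the order $k^2$ and the number $k+2$ are optimal. In the last section we show that for Gorenstein graphs $21k^2$ can be replaced by $5k$.

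We do not obtain a criterion that is uniform in $k$: the cores are bounded, but not listed. The constant $21$ is not optimized.

\section{Terminology and Preliminaries}

\noindent{\large\textbf{Combinatorics}}\\
Graphs are finite and simple. They may be empty, and they may have isolated vertices unless we exclude this. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices adjacent to some vertex of $X$. We write $G-X$ for the subgraph induced on the vertices outside $X$, and
\[ G_X=G-(X\cup N(X)). \]
A \emph{facet} of $G$ is an inclusion-maximal independent set, and $\alpha(G)$ is the largest size of a facet. The graph is \emph{unmixed} if all facets have the same size. If $X$ is independent, the facets of $G_X$ are the sets $F\setminus X$, where $F$ is a facet of $G$ containing $X$. So if $G$ is unmixed, then $G_X$ is unmixed and $\alpha(G_X)=\alpha(G)-|X|$. The \emph{defect} of $G$ is
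\[ \delta(G)=|V(G)|-2\alpha(G). \]

Following \cite{BV,CV}, an edge $\{a,b\}$ is \emph{right} if it satisfies the following equivalent conditions:
\begin{enumerate}
\item every facet contains $a$ or $b$;
\item every neighbor of $a$ is adjacent to every neighbor of $b$.
\end{enumerate}
They are equivalent because a facet avoids $a$ and $b$ exactly when it contains a neighbor of each. By the second condition, a right edge lies on no triangle, and it stays right in every induced subgraph containing it.

Let $M$ be a matching of right edges, with vertex set $V(M)$, and let $C=G-V(M)$. Every facet has exactly one vertex in each edge of $M$, and every independent set of $C$ extends to a facet of $G$. Therefore
\begin{equation}\label{alpha}
\alpha(G)=|M|+\alpha(C),\qquad \delta(G)=\delta(C).
\end{equation}

The next lemma is due to Berge \cite{Be}. We include the short proof.

\begin{lemma}\label{berge}
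Let $G$ be unmixed without isolated vertices. Then $|N(A)|\ge |A|$ for every independent set $A$. In particular $\delta(G)\ge 0$.
\end{lemma}
\begin{proof}
We use induction on $|A|$, and may assume $A\neq\emptyset$. Choose a facet $F$ meeting $N(A)$, and put $A_1=A\setminus F\ne\emptyset$ and $A_2=A\cap F$. The set $(F\setminus N(A_1))\cup A_1$ is independent, so $|F\cap N(A_1)|\ge|A_1|$. The set $N(A_2)$ is disjoint from $F$, and by induction it has at least $|A_2|$ elements. Adding up gives the inequality. For the last claim take $A$ to be a facet.
\end{proof}

The \emph{closure} of an independent set $X$ is the union $Y$ of $X$ and the isolated vertices of $G_X$. It is independent, $N(Y)=N(X)$, and every facet containing $X$ contains $Y$. The graph $G_Y$ has no isolated vertices. If $G$ is unmixed, counting vertices and applying Lemma \ref{berge} to $G_Y$ gives
\begin{equation}\label{closure}
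0\le\delta(G_Y)=\delta(G)-\big(|N(X)|-|Y|\big).
\end{equation}

\vspace{2mm}
\noindent{\large\textbf{Commutative Algebra}}\\
We fix a field $K$ and write $K[G]=S/I(G)$. This is the Stanley-Reisner ring of the complex $\Delta(G)$ of independent sets. It has dimension $\alpha(G)$, so $\delta(G)=2\height I(G)-n$. We call $G$ Cohen-Macaulay or Gorenstein if $K[G]$ is, and we put $\reg G=\reg K[G]$. For the empty graph, $K[G]=K$.

We use the following standard facts \cite[Chapter 5]{BH}. If $G$ is Cohen-Macaulay, then $G$ is unmixed and $G_X$ is Cohen-Macaulay for every independent set $X$. Isolated vertices affect neither the Cohen-Macaulay property nor the regularity. By Hochster's formula, the regularity does not increase on passing to an induced subgraph, and it is additive on disjoint unions.

\section{The Core of an Unmixed Graph}

\begin{definition}
Let $M$ be a matching of right edges of $G$ which is maximal under inclusion among such matchings. The graph $G-V(M)$ is called a \emph{core} of $G$.
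\end{definition}

\begin{thm}\label{main}
Let $G$ be an unmixed graph of defect $k$ without isolated vertices, and let $C$ be a core of $G$. Then
\[ \alpha(C)\le 10k^2 \qquad\text{and}\qquad |V(C)|\le 21k^2. \]
\end{thm}

For $k=0$ this is Favaron's theorem. The proof needs two lemmas. The first reduces the problem to graphs without right edges.

\begin{lemma}\label{core}
In the situation of Theorem \ref{main}, the graph $C$ is unmixed of defect $k$, and it has neither isolated vertices nor right edges.
\end{lemma}
\begin{proof}
Let $C=G-V(M)$. For every facet $F$ of $G$, the set $F\cap V(C)$ has $\alpha(G)-|M|=\alpha(C)$ elements, so it is a facet of $C$. Every facet of $C$ arises in this way. Hence $C$ is unmixed, and $\delta(C)=k$ by \eqref{alpha}. An isolated vertex of $C$ would lie in all facets of $G$, so it would be isolated in $G$. A right edge of $C$ would meet all facets of $G$, so it could be added to $M$.
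\end{proof}

The second lemma is the inductive step. Passing from $G$ to a graph $G_T$ lowers the defect but creates new right edges. The point is to bound their number.

\begin{lemma}\label{step}
Let $G$ be a nonempty unmixed graph of defect $k$, with neither isolated vertices nor right edges. Let $v$ be a vertex of minimum degree, and put
\[ U=N(v),\quad T=\{w: N(w)=U\},\quad t=|T|,\quad s=|U|-t,\quad H=G_T. \]
Then:
\begin{enumerate}
\item $1\le s\le k$, and $H$ is unmixed without isolated vertices, with $\alpha(H)=\alpha(G)-t$ and $\delta(H)=k-s$;
\item $t\le k+s$;
\item every matching $M$ of right edges of $H$ satisfies $|M|\le 4s(k+s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex set of $G$ is the disjoint union of $T$, $U$ and $V(H)$. Every vertex of $T$ is adjacent to all of $U$ and to nothing else.

1. An isolated vertex $w$ of $G_v$ has $N(w)\subseteq U$, hence $N(w)=U$ by the choice of $v$. So $T$ is the closure of $\{v\}$. With \eqref{closure}, this gives all the assertions except $s\ge1$.

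A facet containing $v$ is the union of $T$ and a facet of $H$. A facet $F$ not containing $v$ meets $U$, so it avoids $T$. As $|F\cap V(H)|\le\alpha(G)-t$, it has at least $t$ vertices in $U$. Thus
\begin{equation}\label{few}
|U\setminus F|\le s\qquad\text{for every facet $F$ with } v\notin F.
\end{equation}
For $u\in U$ the edge $\{v,u\}$ is not right, so some facet avoids both $v$ and $u$. Hence $s\ge 1$.

\medskip
Before going on we record an inequality. Let $X\subseteq U$ be a nonempty independent set, with closure $Y$. Since $T\subseteq N(X)$, we have $Y\subseteq U\cup V(H)$. Put $Y_H=Y\cap V(H)$. The sets $T$ and $N(Y_H)$ are disjoint subsets of $N(X)$. Let
\[ Z=N(X)\setminus\big(T\cup N(Y_H)\big). \]
By \eqref{closure} we have $|N(X)|\le|Y|+k$, and by Lemma \ref{berge} we have $|N(Y_H)|\ge|Y_H|$. Therefore
\begin{equation}\label{Z}
0\le |Z|\le k-t+|Y\cap U|.
\end{equation}

2. Take $X=\{u\}$, where $u$ has the least degree among the vertices of $U$. Every $y\in Y$ satisfies $N(y)\subseteq N(u)$, so $N(y)=N(u)$ for all $y\in Y\cap U$. Let $F$ be a facet avoiding $v$ and $u$. It contains a neighbor of $u$, so it avoids $Y\cap U$. By \eqref{few} we get $|Y\cap U|\le s$, and then \eqref{Z} gives $t\le k+s$.

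\medskip
3. No edge $e\in M$ is right in $G$, so we can choose a facet $F_e$ of $G$ disjoint from $e$. We have $v\notin F_e$, since otherwise $F_e\setminus T$ would be a facet of $H$ disjoint from $e$. Each end of $e$ has a neighbor in $F_e$. These neighbors cannot both lie in $H$, because $e$ is right in $H$. So we can choose a vertex $u_e\in F_e\cap U$ adjacent to an end of $e$. Let us say that a set $X\subseteq U$ \emph{catches} $e$ if
\[ u_e\in X\subseteq F_e. \]

\emph{Claim:} a set $X\subseteq U$ catches at most $k+s$ edges of $M$.

We may assume that $X$ catches some edge. Then $X$ is nonempty and independent, and we define $Y$, $Y_H$ and $Z$ as above. At most $|Z|$ edges of $M$ have an end in $Z$.

Let $e=\{a,b\}$ be a caught edge with no end in $Z$, named so that $b$ is adjacent to $u_e$. Then $b\in N(X)\setminus(Z\cup T)$, so $b$ is adjacent to some $y\in Y_H$. Since $e$ is right in $H$,
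\begin{equation}\label{nbr}
N(a)\cap V(H)\subseteq N(y)\subseteq N(X).
\end{equation}
As $Y$ is disjoint from $N(X)$, this shows that $a\notin N(Y_H)$. Together with $a\notin Z\cup T$, it follows that $a\notin N(X)$. Also $a\notin Y$, because $Y\subseteq F_e$. Hence $a$ is a vertex of $G_Y$. By \eqref{nbr}, all its neighbors in $G_Y$ lie in $U\setminus Y$.

Let $A\subseteq V(H)$ be the set of the vertices $a$ obtained from all such edges $e$. By what we have just seen, $A$ is an independent set of $G_Y$, and its neighbors in $G_Y$ lie in $U\setminus Y$. The graph $G_Y$ is unmixed without isolated vertices, so $|A|\le|U\setminus Y|$ by Lemma \ref{berge}. Using \eqref{Z}, the number of caught edges is at most
\[ |Z|+|A|\le k-t+|Y\cap U|+|U\setminus Y|=k+s. \]
This proves the claim.

Now choose $X\subseteq U$ at random, including each vertex independently with probability $q=1/(s+1)$. By \eqref{few}, a given edge $e$ is caught with probability
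\[ q(1-q)^{|U\setminus F_e|}\ \ge\ q(1-q)^s\ =\ \frac1s\Big(1-\frac1{s+1}\Big)^{s+1}\ \ge\ \frac1{4s}. \]
So the expected number of caught edges is at least $|M|/(4s)$. By the claim it is at most $k+s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $k$. By Lemma \ref{core} we may replace $G$ by $C$, and so assume that $G$ has no right edges. If $G$ is empty there is nothing to prove. Otherwise we apply Lemma \ref{step}, which shows in particular that $k\ge1$.

Let $H-V(M)$ be a core of $H$. Since $\delta(H)=k-s<k$, its independence number is at most $10(k-s)^2$. By \eqref{alpha} and Lemma \ref{step},
\[ \alpha(G)=t+|M|+\alpha(H-V(M))\le (k+s)(1+4s)+10(k-s)^2. \]
As $1\le s\le k$, we have $(k+s)(1+4s)\le 10ks\le 10s(2k-s)$. Hence $\alpha(G)\le10k^2$, and $|V(G)|=2\alpha(G)+k\le 21k^2$.
\end{proof}

\begin{corollary}\label{threshold}
Let $G$ be an unmixed graph on $n$ vertices, none of them isolated. If $\height I(G)<n/2+\sqrt{n/84}$, then $G$ has a right edge.
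\end{corollary}
\begin{proof}
The hypothesis gives $21\,\delta(G)^2<n$, so $G$ is not its own core.
\end{proof}

\section{Cohen-Macaulay Property and Regularity in Each Defect}

Throughout this section $M$ is a matching of right edges of $G$, not necessarily maximal, and $C=G-V(M)$.

\begin{definition}
A set $X\subseteq V(M)$ is \emph{admissible} if every edge of $G$ with both ends in $X$ belongs to $M$. A set $W$ of vertices is \emph{removable} from $C$ if $C-W$ is Cohen-Macaulay and $\alpha(C-W)=\alpha(C)$. Vertices of $W$ outside $C$ are ignored.
\end{definition}

The empty set is admissible, and it is removable exactly when $C$ is Cohen-Macaulay.

\begin{thm}\label{CM}
For any graph $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is Cohen-Macaulay;
\item no two edges of $M$ lie on a common $4$-cycle, and $N(X)$ is removable from $C$ for every admissible set $X$.
\end{enumerate}
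If $G$ has no isolated vertices and has defect $k\ge0$, they are also equivalent to:
\begin{enumerate}
\item[3.] no two edges of $M$ lie on a common $4$-cycle, and $N(X)$ is removable from $C$ for every admissible set $X$ with $|X|\le k+2$.
\end{enumerate}
In that case, if the conditions hold and $M$ is maximal, then $C$ has at most $21k^2$ vertices.
\end{thm}

So all the homological information is contained in graphs with at most $21k^2$ vertices, and the other conditions refer only to adjacency. For $k=0$ and $M$ maximal the core is empty, and we recover the criterion of \cite{HH,CRT,CV}.

We first study a single right edge $e=\{a,b\}$. For $E\subseteq e$ put $G^E=G-(e\cup N(E))$. Thus $G^{\emptyset}$, $G^{\{a\}}$, $G^{\{b\}}$ and $G^e$ are $G-e$, $G_a$, $G_b$ and $G_e$, where $G-e$ means that both vertices are deleted.

\begin{lemma}\label{edge}
Let $e=\{a,b\}$ be a right edge of $G$.
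\begin{enumerate}
\item If $G$ is Cohen-Macaulay, then the four graphs $G^E$ are Cohen-Macaulay with independence number $\alpha(G)-1$.
\item If $G_a$, $G_b$ and $G_e$ are Cohen-Macaulay with the same independence number, then $G$ is Cohen-Macaulay.
\item $\reg G\le\max\{\reg G_a,\ \reg G_b,\ \reg G_e+1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\Delta(G)$ is the union of the stars of $a$ and $b$, and these stars intersect in $\Delta(G_e)$. The same holds after deleting $a$ and $b$. So we have exact sequences
\begin{gather*}
0\to K[G]\to K[G_a][x_a]\oplus K[G_b][x_b]\to K[G_e]\to0,\\
0\to K[G-e]\to K[G_a]\oplus K[G_b]\to K[G_e]\to0.
\end{gather*}
Suppose that $G$ is Cohen-Macaulay, and let $d=\alpha(G)$. Then $K[G_a]$ and $K[G_b]$ are Cohen-Macaulay of dimension $d-1$. By the first sequence $K[G_e]$ has depth at least $d-1$. By the second, so does $K[G-e]$. Both rings have dimension at most $d-1$, which proves 1. Parts 2 and 3 follow from the behavior of depth and regularity in the first sequence.
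\end{proof}

When $e\in M$, the graphs $G^E$ inherit the structure of $G$. Let $f=\{c,d\}$ be another edge of $M$.
\begin{itemize}
\item If $c\in N(E)$ and $d\notin N(E)$, then $N(d)\subseteq N(E)$, because $f$ is right. So $d$ is isolated in $G^E$.
\item Since $f$ lies on no triangle, we have $f\subseteq N(E)$ exactly when $E=e$ and the edges $e$, $f$ lie on a common $4$-cycle.
\end{itemize}
Let $M^E$ be the set of edges of $M\setminus\{e\}$ disjoint from $N(E)$, and let $C^E=C-N(E)$. Then $G^E$ consists of some isolated vertices together with the subgraph $\widetilde G^E$ induced on $V(M^E)\cup V(C^E)$. In this subgraph $M^E$ is a matching of right edges. If $z(E)$ denotes the number of edges of $M\setminus\{e\}$ contained in $N(E)$, then \eqref{alpha} gives
\begin{equation}\label{count}
\alpha(G^E)=|M|-1-z(E)+\alpha(C^E).
\end{equation}

The bound $k+2$ comes from the following Helly-type statement. If one only asks that the independence number be preserved, bounds of this kind are known for the ``blocking sets'' of \cite{HKP}.

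\begin{lemma}\label{helly}
Let $C$ be a graph of defect $k\ge 0$ without isolated vertices, and let $W_1,\ldots,W_m\subseteq V(C)$. Suppose that every union of at most $k+2$ of these sets, including the empty union, is removable from $C$. Then $W_1\cup\cdots\cup W_m$ is removable.
\end{lemma}
\begin{proof}
We use induction on $k$. The graph $C$ is Cohen-Macaulay, hence unmixed. Let $Y_i$ be the set of isolated vertices of $C-W_i$, so that $N(Y_i)\subseteq W_i$. No $W_j$ meets $Y_i$. Otherwise $W_i\cup W_j$ would contain a vertex together with all its neighbors, and deleting it would lower the independence number.

Suppose first that $W_i=N(Y_i)$ for all $i$. Then $Y=\bigcup Y_i$ is independent and $\bigcup W_i=N(Y)$. The graph $C-N(Y)$ consists of $C_Y$ and the isolated vertices $Y$. So it is Cohen-Macaulay with independence number $\alpha(C)$.

Otherwise we may assume that $W_1\neq N(Y_1)$. Then $|W_1|>|Y_1|$ by Lemma \ref{berge}. The graph $C'=C-(W_1\cup Y_1)$ is Cohen-Macaulay and has no isolated vertices. Its defect is $k'=k-|W_1|+|Y_1|$, so $0\le k'<k$. If $W$ is a union of some of the $W_j$, then $W$ avoids $Y_1$. Hence $W$ is removable from $C'$ if and only if $W_1\cup W$ is removable from $C$. Since $k'+3\le k+2$, the inductive hypothesis applies to $C'$ and finishes the proof.
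\end{proof}

\begin{proof}[Proof of Theorem \ref{CM}]
We prove $1.\Leftrightarrow2.$ by induction on $|M|$. The case $M=\emptyset$ is trivial.

$1.\Rightarrow2.$ Let $e\in M$ and $E\subseteq e$. By Lemma \ref{edge}, the graph $\widetilde G^E$ is Cohen-Macaulay and $\alpha(G^E)=|M|-1+\alpha(C)$. Comparing with \eqref{count}, we get $z(E)=0$ and $\alpha(C^E)=\alpha(C)$. Taking $E=e$ gives the condition on $4$-cycles.

Now let $X$ be admissible. Fix $e\in M$, and put $E=X\cap e$ and $X'=X\cap V(M^E)$. A vertex of $X\setminus(E\cup X')$ is not in $N(E)$, by admissibility. So its partner in $M$ is in $N(E)$, and hence all its neighbors are. It follows that
\[ C-N(X)=C^E-N(X'). \]
By induction, applied to $\widetilde G^E$ and $M^E$, this graph is Cohen-Macaulay with independence number $\alpha(C^E)=\alpha(C)$.

$2.\Rightarrow1.$ Fix $e\in M$ and a nonempty $E\subseteq e$. If $X'$ is admissible for $M^E$, then $E\cup X'$ is admissible for $M$. Hence $\alpha(C^E)=\alpha(C)$, and $\widetilde G^E$ satisfies 2. By induction $G^E$ is Cohen-Macaulay. By \eqref{count} its independence number is $|M|-1+\alpha(C)$, which does not depend on $E$. Lemma \ref{edge} shows that $G$ is Cohen-Macaulay.

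The implication $2.\Rightarrow3.$ is clear. Assume 3. By \eqref{alpha} we have $\delta(C)=k$. An isolated vertex of $C$ would have a neighbor $x\in V(M)$, and then $N(x)$ would not be removable. So $C$ has no isolated vertices. Subsets of admissible sets are admissible. For an admissible $X$ we may therefore apply Lemma \ref{helly} to the sets $N(x)\cap V(C)$ with $x\in X$, and this gives 2.

The last assertion is Theorem \ref{main}.
\end{proof}

We turn to the regularity. A set of edges is an \emph{induced matching} if its edges are pairwise disjoint and no edge of $G$ joins two of them. When $C$ is empty, the next formula is the one known from \cite{Ku,MM}.

\begin{thm}\label{reg}
For any graph $G$,
\[ \reg G=\max\big\{\,|P|+\reg\big(C-N(V(P))\big)\ :\ P\subseteq M \text{ is an induced matching}\,\big\}. \]
If $G$ is unmixed of defect $k$ without isolated vertices and $M$ is maximal, the graphs $C-N(V(P))$ have at most $21k^2$ vertices.
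\end{thm}
\begin{proof}
Denote the maximum by $\rho$. The disjoint union of $P$ and $C-N(V(P))$ is an induced subgraph of $G$, so $\reg G\ge\rho$.

For the converse we use induction on $|M|$, the case $M=\emptyset$ being trivial. Fix $e=\{a,b\}\in M$ and apply the formula to the graphs $\widetilde G^E$. Since $M^E\subseteq M$ and $C^E$ is an induced subgraph of $C$, we get $\reg G_a\le\rho$ and $\reg G_b\le\rho$. If $P\subseteq M^e$ is an induced matching, then so is $P\cup\{e\}$. This gives $\reg G_e+1\le\rho$. Lemma \ref{edge} now yields $\reg G\le\rho$. The last assertion is Theorem \ref{main}.
\end{proof}

\begin{corollary}\label{finite}
Fix $k\ge0$, and consider graphs without isolated vertices.
\begin{enumerate}
\item For a fixed field, one can decide in $O(n^{k+4})$ steps whether a graph on $n$ vertices is Cohen-Macaulay of defect $k$. The implied constant depends on $k$.
\item There is a finite set of primes, depending only on $k$, with the following property. If the characteristic of $K$ is not in this set, then the Cohen-Macaulay property and the regularity of every unmixed graph of defect $k$ are the same over $K$ as over $\mathbb Q$.
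\end{enumerate}
\end{corollary}
\begin{proof}
1. The right edges, and hence a core $C$, can be found in $O(n^4)$ steps. If $C$ has more than $21k^2$ vertices, or if $\delta(C)\ne k$, the answer is no. Otherwise we check condition 3 of Theorem \ref{CM}. There are $O(n^{k+2})$ sets $X$, and each is tested against a finite table.

2. Take the primes that occur as torsion in the integral homology of $\Delta(\Gamma)$ for some graph $\Gamma$ with at most $21k^2$ vertices. For all other characteristics, Reisner's criterion and Hochster's formula give the same answers for these graphs as over $\mathbb Q$. Now apply Theorems \ref{CM} and \ref{reg}.
\end{proof}

We close the section with two examples showing that the results are of the right size.

\begin{example}\label{quadratic}
\emph{Cohen-Macaulay cores with more than $k^2/2$ vertices.} Let $p,q\ge1$. Take two disjoint cliques $\{u_1,\ldots,u_p\}$ and $\{w_1,\ldots,w_q\}$, and a vertex $v$ adjacent to all vertices of both. For every pair $(i,j)$ add a path $u_i,\,a_{ij},\,b_{ij},\,w_j$ with two new vertices. Call the resulting graph $\Gamma$. For $p=q=1$ it is the pentagon.

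An edge inside one of the two cliques lies on a triangle. Every other edge lies on one of the induced pentagons $v,u_i,a_{ij},b_{ij},w_j$. So $\Gamma$ has no right edges.

Let $\Gamma^{(r)}=\Gamma-\{u_{r+1},\ldots,u_p\}$. We show by induction on $r$ that $\Gamma^{(r)}$ is Cohen-Macaulay with independence number $pq+1$. In $\Gamma^{(0)}$ the edges $\{a_{ij},b_{ij}\}$ are pendant, hence right, and they lie on no cycle. The remaining vertices form a clique containing $v$, and $v$ is adjacent to no $a_{ij}$ or $b_{ij}$. So Theorem \ref{CM} applies.

For $r\ge1$, the graph $L=(\Gamma^{(r)})_{u_r}$ has a perfect matching of $pq$ pendant edges: the edges $\{w_j,b_{rj}\}$, and the edges $\{a_{ij},b_{ij}\}$ with $i\ne r$. By Theorem \ref{CM} it is Cohen-Macaulay. In the exact sequence
\[ 0\to K[L][x_{u_r}](-1)\to K[\Gamma^{(r)}]\to K[\Gamma^{(r-1)}]\to0 \]
both outer terms are Cohen-Macaulay of dimension $pq+1$. Hence so is the middle term.

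Thus $\Gamma$ is Cohen-Macaulay over every field and is its own core. It has $2pq+p+q+1$ vertices and defect $k=p+q-1$. For $|p-q|\le1$ it has more than $k^2/2$ vertices. So Theorem \ref{main} and Corollary \ref{threshold} are optimal up to the constants.
\end{example}

\begin{example}
\emph{The number $k+2$ is needed.} We adapt the construction of \cite{CS,SS}. Let $\Gamma$ be a graph whose vertices are partitioned into classes $V_1,\ldots,V_{k+2}$. Attach a pendant edge to every vertex. Then add a clique $C=\{c_1,\ldots,c_{k+2}\}$, and join $c_i$ to all of $V_i$. The resulting graph $G$ has defect $k$.

Apply Theorem \ref{CM} with $M$ the set of the attached edges. It shows that $G$ is Cohen-Macaulay if and only if no independent set of $\Gamma$ meets all the classes. Condition 3 can fail here only for sets $X$ with $k+2$ elements. Moreover, under the Exponential Time Hypothesis the existence of such an independent set cannot be decided in time $f(k)\,n^{o(k)}$ for any computable $f$ \cite[Chapter 14]{Cy}. Under that hypothesis, the exponent in Corollary \ref{finite} is therefore optimal up to a constant factor.
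\end{example}

\section{Gorenstein Graphs}

Let $G$ have no isolated vertices. Then $G$ is Gorenstein if and only if $\Delta(G)$ is a homology sphere over $K$ \cite[Section 5.6]{BH}. In this case the defect is the invariant $\gamma_1$ studied in \cite{LN}. For every independent set $X$, the complex $\Delta(G_X)$ is again a homology sphere, so $G_X$ is Gorenstein without isolated vertices. Every face of codimension one in a homology sphere lies in exactly two facets, and any two facets are connected through such faces.

Here the behavior of Example \ref{quadratic} cannot occur. The matching argument below is modeled on the proof of Tarsi's lemma on minimal unsatisfiable formulas \cite{AL}.

\begin{thm}\label{gor}
A connected Gorenstein graph $G$ with at least one edge has at least $3\alpha(G)-1$ vertices. Consequently, in a Gorenstein graph of defect $k$ without isolated vertices, the components that are not single edges have at most $5k$ vertices in total.
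\end{thm}
\begin{proof}
We use induction on $d=\alpha(G)$. For $d=1$ the graph is a single edge. Let $d\ge2$, choose a vertex $v$, and let $H_1,\ldots,H_m$ be the components of $G_v$. They are Gorenstein, so by induction $G_v$ has at least $3(d-1)-m$ vertices. It is enough to show that $|N(v)|\ge m+1$.

For $J\subseteq\{1,\ldots,m\}$, let $H_J$ be the union of the $H_j$ with $j\in J$. Let $U_J$ be the set of vertices of $N(v)$ with a neighbor in $H_J$. Since $G$ is connected, $U_J\ne\emptyset$ for $J\neq\emptyset$.

Suppose that $|N(v)|\le m$, and choose a minimal nonempty $J$ with $|U_J|\le|J|$. By minimality $|U_J|=|J|$, and Hall's theorem gives a bijection $j\mapsto u_j$ from $J$ to $U_J$ such that $u_j$ has a neighbor in $H_j$. These neighbors lie in different components, so they extend to a facet $F$ of $H_J$. Then
\[ G_F=G-(V(H_J)\cup U_J), \]
and there are no edges between $H_J$ and $G_F$.

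It follows that $\Delta(G-U_J)$ is the join of the homology spheres $\Delta(H_J)$ and $\Delta(G_F)$. It is therefore a homology sphere of the same dimension as $\Delta(G)$. Whenever it contains a face of codimension one, it contains both facets of $\Delta(G)$ through that face. So it contains all facets of $\Delta(G)$, which contradicts $U_J\ne\emptyset$. This proves the first assertion.

For the second, consider a component with independence number $d\ge2$ and defect $k'$. Then $k'\ge d-1\ge d/2$, so the component has $2d+k'\le5k'$ vertices. Defects add over the components, and a single edge has defect $0$.
\end{proof}

\begin{remark}
Both bounds are sharp. A disjoint union of $k$ pentagons has defect $k$ and $5k$ vertices. For the first bound, start from a connected Gorenstein graph $G$ with an edge, and add a disjoint edge $\{a,b\}$. In the independence complex, subdivide an edge $\{x,a\}$ with $x\in V(G)$. The result is again a flag homology sphere. Its graph is obtained by joining $x$ to $a$ and adding a vertex adjacent to $N(x)\cup\{b\}$, where $N(x)$ is taken in $G$. This graph is connected, has three more vertices than $G$, and has independence number $\alpha(G)+1$. Starting from a single edge, we obtain equality for every value of $\alpha$.
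\end{remark}

\end{document}
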